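\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[all]{xy}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\extn}[1]{\langle #1 \rangle}
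\newcommand{\TR}[1]{\textup{\textbf{(TR#1)}}}
\newcommand{\xto}{\xrightarrow}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\cone}{\mathsf{cone}}

\title[A short proof of simple-minded reduction]{A short proof of simple-minded reduction for negative Calabi-Yau triangulated categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Coelho Sim\~oes and Pauksztello showed that the perpendicular category of a suitable $w$-orthogonal collection is triangulated. We give a short, self-contained proof. The new triangles are the images of old ones under a reflection functor. Once the Octahedral Axiom is stated for two morphisms with a common source, the same is true of the octahedra. We also give short proofs that the reduction respects simple-minded systems and Serre duality.
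\end{abstract}

\keywords{Simple-minded system, Calabi-Yau reduction, reflection, Octahedral Axiom}

\maketitle

{\small
\setcounter{tocdepth}{1}
\tableofcontents
}

\section*{Introduction}

Generating systems of a triangulated category are often built inductively: one fixes part of the system and looks for the rest in a smaller triangulated category. For cluster-tilting objects the smaller category is the subfactor of Iyama and Yoshino \cite{IY}. For the simple-minded systems of \cite{KL,CS17}, which are modelled on the simple modules in a stable module category, it was constructed by Coelho Sim\~oes and Pauksztello \cite{CSP} using Dugas' mutations \cite{Dugas}. It is a full subcategory, but its shift and cones differ from the ambient ones, so the axioms must be checked afresh. The purpose of this article is to give a short proof of their main theorem. The terminology is recalled in Sections~\ref{sec:background} and~\ref{sec:orthogonal}.

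\begin{introtheorem}[{\cite[Theorems 4.1 and 5.1, Lemma 6.3]{CSP}}] \label{thmA}
Let $\sD$ be a Hom-finite, Krull-Schmidt, $\kk$-linear triangulated category with Serre functor $\SSS$, and let $w \geq 1$. Let $\sS$ be a $w$-orthogonal collection such that $\extn{\sS}$ is functorially finite and $\SSS\Sigma^w \sS = \sS$. Then
\[
\sZ = \{ d \in \sD \mid \Hom(\Sigma^i \sS, d) = 0 = \Hom(d, \Sigma^{-i}\sS) \text{ for } 0 \leq i \leq w-1 \}
\]
is a triangulated category. Its shifts and cones are obtained from those of $\sD$ by passing to the cone of a minimal right $\extn{\sS}$-approximation.
\end{introtheorem}

We also prove the more general version for mutation pairs given in \cite{CSP}, with the same triangulated structure; see Theorems~\ref{thm:pre} and~\ref{thm:oct} and Remarks~\ref{rem:hypotheses} and~\ref{rem:same}.

The difficult part of the original proof is the Octahedral Axiom. Two composable morphisms $f$, $g$ of $\sZ$ give a triangle $\cone f \to \cone gf \to \cone g \to \Sigma \cone f$ in $\sD$, none of whose terms need lie in $\sZ$. In \cite{CSP} it is compared with a triangle of $\sZ$ through a $3 \times 3$ diagram. This requires a six-step analysis of composition series in $\extn{\sS}$, which for $w = 1$ uses Serre duality \cite[Lemma 5.2]{CSP}.

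A second route is due to Iitsuka \cite[Theorems 3.37 and 4.8]{Iitsuka}, who extends work of Nakaoka \cite{Nakaoka} to a framework that also contains Iyama-Yoshino reduction. It uses relative extriangulated structures to build a left and a right triangulated structure, proves that they are compatible, and then inverts the shift under a further condition, which Zhou \cite{Zhou} has shown to be necessary. For the related simple-minded collections, Jin \cite{Jin} identifies the reduction with a Verdier quotient; there all negative extensions within $\sS$ are required to vanish.

Our proof uses a single functor $L$, which reflects the cones of morphisms of $\sZ$ back into $\sZ$, and two observations.
\begin{enumerate}
\item The functor $L$ takes a triangle to a triangle whenever the \emph{first} term lies in $\sZ$.
\item If the Octahedral Axiom of $\sD$ is applied to two morphisms of $\sZ$ with a \emph{common source}, instead of two composable ones, then all four triangles have their first term in $\sZ$.
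\end{enumerate}
Each axiom for $\sZ$ is then obtained by applying $L$ to the same axiom for $\sD$. The troublesome triangle above never arises, and nothing has to replace \cite[Lemma 5.2]{CSP}. The proof of Theorem~\ref{thmA} relies only on elementary properties of triangulated categories.

The tools are not new. The triangulated structure is that of \cite{CSP}, and the octahedron proving (1) appears there, in a special case, in the verification of the rotation axiom. Describing such structures by a reflection follows \cite{Nakaoka,Iitsuka}; see also \cite{Li}. The rotated form of the Octahedral Axiom is standard; compare the dual of \cite[Proposition 3.15]{NP}. The contribution here is the short argument obtained by combining (1) and (2). We claim no priority for its individual steps over the more general treatments in \cite{Nakaoka,Iitsuka}.

For completeness, we also derive the two companion results.

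\begin{introtheorem}[{\cite[Theorem 6.6]{CSP}}] \label{thmB}
In the situation of Theorem~\ref{thmA}, the map $\sT \mapsto \sT \setminus \sS$ is a bijection from the $w$-simple-minded systems of $\sD$ containing $\sS$ to the $w$-simple-minded systems of $\sZ$.
\end{introtheorem}

\begin{introtheorem}[{\cite[Theorem 6.7]{CSP}}] \label{thmC}
In the situation of Theorem~\ref{thmA}, write $\extn{1}$ for the shift of $\sZ$. Then $\SSS\Sigma^w \circ \extn{-w}$ is a Serre functor on $\sZ$. Hence $\sZ$ is $(-w)$-Calabi-Yau whenever $\sD$ is.
\end{introtheorem}

Section~\ref{sec:background} fixes conventions, and Section~\ref{sec:orthogonal} proves the one approximation result we need. Section~\ref{sec:reflection} constructs $L$ and the shift. The axioms are verified in Sections~\ref{sec:pre} and~\ref{sec:oct}, and the three theorems are deduced in Section~\ref{sec:reduction}.

\section{Background} \label{sec:background}

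Throughout, $\sD$ is a triangulated category with shift $\Sigma$. Shift functors are additive autoequivalences. Subcategories are full and closed under isomorphism.

\subsection{The axioms} \label{sec:axioms}
We number the axioms \TR1--\TR4 as in \cite[I.1]{Happel}. A category satisfying the first three is \emph{pretriangulated}.

Recall that for \TR2 it suffices to check that the rotation $(g,h,-\Sigma f)$ of a triangle $(f,g,h)$ is a triangle. Indeed, this direction, together with \TR1 and \TR3, is all that the usual proof of the uniqueness of cones requires. Now suppose that the rotation of a diagram $T = (f,g,h)$ is a triangle, and choose a triangle $T'$ beginning with $f$. The threefold rotations of $T$ and $T'$ are triangles beginning with $-\Sigma f$, so they are isomorphic. As $\Sigma$ is fully faithful, $T \simeq T'$.

We shall verify the Octahedral Axiom in the following form.
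\begin{itemize}
\item[\TR4] Given triangles $x \xto{f_i} y_i \xto{g_i} c_i \xto{h_i} \Sigma x$ for $i = 1,2$, there are triangles
\begin{equation} \label{eq:oct-triangles}
y_1 \xto{u_1} p \xto{v_2} c_2 \xto{(\Sigma f_1)h_2} \Sigma y_1
\quad \text{and} \quad
y_2 \xto{u_2} p \xto{v_1} c_1 \xto{(\Sigma f_2)h_1} \Sigma y_2
\end{equation}
such that
\begin{equation} \label{eq:oct-relations}
u_1 f_1 = u_2 f_2, \qquad v_1 u_1 = g_1, \qquad v_2 u_2 = g_2, \qquad h_1 v_1 + h_2 v_2 = 0.
\end{equation}
\end{itemize}
This is the usual axiom for the composition of $f = -\Sigma^{-1} h_1 \colon \Sigma^{-1} c_1 \to x$ with $f_2$, after rotating the two triangles $(f, f_1, g_1)$ and $(f_2 f, u_2, v_1)$ once. The two forms are therefore equivalent in any pretriangulated category, and we use both in $\sD$.

\subsection{Extensions and approximations}
The \emph{cocone} of a morphism $f$ is $\Sigma^{-1}\cone f$. For collections of objects $\sX$ and $\sY$, let $\sX * \sY$ consist of the objects $d$ occurring in a triangle $x \to d \to y \to \Sigma x$ with $x \in \sX$ and $y \in \sY$. This operation is associative. Put $\sX^{*0} = \{0\}$ and $\sX^{*n} = \sX^{*(n-1)} * \sX$. The \emph{extension closure} of $\sX$ is $\extn{\sX} = \bigcup_{n \geq 0} \sX^{*n}$, and $\sX$ is \emph{extension-closed} if $\sX = \extn{\sX}$. The summands of objects of $\extn{\sX}$ form a subcategory $\add\extn{\sX}$, which is again extension-closed. For $n \geq 0$ we write
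\begin{align*}
\sX^{\perp_n} &= \{ d \in \sD \mid \Hom(\Sigma^i \sX, d) = 0 \text{ for } 0 \leq i \leq n \}, \\
{}^{\perp_n}\sX &= \{ d \in \sD \mid \Hom(d, \Sigma^{-i} \sX) = 0 \text{ for } 0 \leq i \leq n \}.
\end{align*}
Both are extension-closed, and neither changes when $\sX$ is replaced by $\extn{\sX}$.

A \emph{right $\sX$-approximation} of $d$ is a morphism $\alpha \colon x \to d$ with $x \in \sX$ through which every morphism from $\sX$ to $d$ factors. It is \emph{minimal} if $\alpha\theta = \alpha$ forces $\theta$ to be invertible. We call $\sX$ \emph{contravariantly finite} if all objects have right $\sX$-approximations, \emph{covariantly finite} if the dual holds, and \emph{functorially finite} if both hold.

Let $\sD$ be Hom-finite over a field $\kk$. A \emph{Serre functor} is a $\kk$-linear autoequivalence $\SSS$ with natural isomorphisms $\Hom(x,y) \simeq D\Hom(y,\SSS x)$, where $D$ is the $\kk$-dual. It commutes with $\Sigma$ up to isomorphism. If $\SSS \simeq \Sigma^{-w}$, then $\sD$ is \emph{$(-w)$-Calabi-Yau}.

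\section{Orthogonal collections} \label{sec:orthogonal}

In this section $\sD$ is $\kk$-linear and $w \geq 1$. Members of a collection are taken up to isomorphism.

\begin{definition}
A collection $\sS$ is \emph{$w$-orthogonal} if, for all $s,s' \in \sS$, we have $\dim \Hom(s,s') = \delta_{ss'}$ and $\Hom(\Sigma^i s, s') = 0$ for $1 \leq i \leq w-1$. It is a \emph{$w$-simple-minded system} if moreover $\sD = \add\extn{\sS, \Sigma\sS, \ldots, \Sigma^{w-1}\sS}$.
\end{definition}

Applying $\Sigma^{1-w}$ to the last condition gives the form used in \cite{CSP}. Fix a $w$-orthogonal collection $\sS$. The first lemma is due to Dugas \cite[dual of Lemma 2.6]{Dugas}.

\begin{lemma} \label{lem:length}
If $\sigma \colon s \to a$ is nonzero, with $s \in \sS$ and $a \in \sS^{*n}$, then $\cone \sigma \in \sS^{*(n-1)}$.
\end{lemma}

\begin{proof}
Take a triangle $a' \xto{\iota} a \xto{\pi} s' \to \Sigma a'$ with $a' \in \sS^{*(n-1)}$ and $s' \in \sS$. If $\pi\sigma \neq 0$, then $\pi\sigma$ is invertible, so $\sigma$ splits the triangle and $\cone\sigma \simeq a'$. Otherwise $\sigma = \iota\sigma'$ with $\sigma' \neq 0$, and in particular $n \geq 2$. The Octahedral Axiom and induction on $n$ give $\cone\sigma \in (\cone\sigma') * s' \subseteq \sS^{*(n-2)} * \sS$.
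\end{proof}

The next lemma combines the ideas of \cite[Lemma 4.7]{Dugas} and Wakamatsu's lemma.

\begin{lemma} \label{lem:approx}
Suppose that $\extn{\sS}$ is functorially finite, and let $d \in \sD$.
\begin{enumerate}
\item If $\Hom(\Sigma^i \sS, d) = 0$ for $1 \leq i \leq w$, then $d \in \extn{\sS} * \sS^{\perp_w}$.
\item If $\Hom(d, \Sigma^{-i} \sS) = 0$ for $1 \leq i \leq w$, then $d \in {}^{\perp_w}\sS * \extn{\sS}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By duality it is enough to prove (1). Choose a right $\extn{\sS}$-approximation $\alpha \colon a \to d$ with $a \in \sS^{*n}$ and $n$ as small as possible, and form the triangle $a \xto{\alpha} d \to z \to \Sigma a$. Let $s \in \sS$ and $0 \leq i \leq w$. We must show that $\Hom(\Sigma^i s, z) = 0$. The map $\Hom(\Sigma^i s, \alpha)$ is surjective, so it suffices to show that every $\sigma \colon \Sigma^{i-1}s \to a$ with $\alpha\sigma = 0$ is zero.

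For $i \geq 2$ this holds by $w$-orthogonality. For $i \leq 1$, form the triangle $\Sigma^{i-1}s \xto{\sigma} a \xto{\iota} b \to \Sigma^i s$ and write $\alpha = \alpha'\iota$.

If $i = 1$ and $\sigma \neq 0$, then $b \in \sS^{*(n-1)}$ by Lemma~\ref{lem:length}, and $\alpha'$ is a right $\extn{\sS}$-approximation contradicting the choice of $n$. This settles the case $i = 1$, and hence $\Hom(a, \Sigma^{-1}z) = 0$.

If $i = 0$, then $b \in a * s \subseteq \extn{\sS}$, so $\alpha' = \alpha\rho$ for some $\rho \colon b \to a$. Since $\alpha(1 - \rho\iota) = 0$, the morphism $1 - \rho\iota$ factors through $\Sigma^{-1}z$ and therefore vanishes. Thus $\sigma = \rho\iota\sigma = 0$.
\end{proof}

\section{Mutation as a reflection} \label{sec:reflection}

Until the end of Section~\ref{sec:oct} we work in the following setting. No linearity or finiteness is assumed, and $\sS$ need not be orthogonal.

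\begin{setup} \label{setup}
Let $\sS$ be a collection of objects of $\sD$, and $\sZ$ an extension-closed subcategory. Write $\sC = \sZ * \Sigma\sZ$ for the subcategory of cones of morphisms of $\sZ$; it contains $\sZ$ and $\Sigma\sZ$. Assume that
\begin{enumerate}
\item $\sZ \subseteq \sS^{\perp_1} \cap {}^{\perp_1}\sS$;
\item $\sC \subseteq \extn{\sS} * \sZ$;
\item $\Sigma^{-1}\sZ \subseteq \sZ * \extn{\sS}$.
\end{enumerate}
\end{setup}

\begin{remark} \label{rem:hypotheses}
These are among the hypotheses of \cite[Theorems 4.1 and 5.1]{CSP}. Conditions (1) and (3) are part of the definition of an $\sS$-mutation pair $(\sZ,\sZ)$, closure under extensions is part of their condition (Z1), and (2) is their condition (Z2).
\end{remark}

Call a morphism of $\sD$ an \emph{$\sS$-equivalence} if its cocone lies in $\extn{\sS}$. By Setup~\ref{setup}(2), for each $d \in \sC$ we may choose an $\sS$-equivalence $\eta_d \colon d \to Ld$ with $Ld \in \sZ$. For $d \in \sZ$ we choose the identity.

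\begin{lemma} \label{lem:L}
For each $f \colon d \to e$ in $\sC$ there is a unique $Lf \colon Ld \to Le$ with $(Lf)\eta_d = \eta_e f$. This defines an additive functor $L \colon \sC \to \sZ$ which is the identity on $\sZ$ and inverts the $\sS$-equivalences between objects of $\sC$.
\end{lemma}

\begin{proof}
Let $z \in \sZ$. Since $\Hom(a,z) = 0 = \Hom(\Sigma a, z)$ for $a \in \extn{\sS}$, the map $\Hom(\beta,z)$ is bijective for every $\sS$-equivalence $\beta$. In particular, $\eta_d$ induces a bijection
\begin{equation} \label{eq:adjunction}
\Hom(Ld, z) \xto{\ \sim\ } \Hom(d,z).
\end{equation}
So $Lf$ exists and is unique, and uniqueness makes $L$ an additive functor. If $\beta$ is an $\sS$-equivalence in $\sC$, then \eqref{eq:adjunction} identifies $\Hom(L\beta,z)$ with the bijection $\Hom(\beta,z)$. By Yoneda's lemma in $\sZ$, the morphism $L\beta$ is invertible.
\end{proof}

\begin{lemma} \label{lem:shift}
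The functor $\extn{1} = L\Sigma \colon \sZ \to \sZ$ is an equivalence.
\end{lemma}

\begin{proof}
For $x,y \in \sZ$, the map $f \mapsto f\extn{1}$ is the composite
\[
\Hom(x,y) \simeq \Hom(\Sigma x, \Sigma y) \xto{\eta_{\Sigma y} \circ -} \Hom(\Sigma x, y\extn{1}) \overset{\eqref{eq:adjunction}}{\simeq} \Hom(x\extn{1}, y\extn{1}).
\]
The middle map is bijective because $\Hom(\Sigma x, a) = 0 = \Hom(\Sigma x, \Sigma a)$ for $a \in \extn{\sS}$. Thus $\extn{1}$ is fully faithful. For $z \in \sZ$, Setup~\ref{setup}(3) provides a triangle $x \to \Sigma^{-1}z \to a \to \Sigma x$ with $x \in \sZ$ and $a \in \extn{\sS}$. Rotating twice gives an $\sS$-equivalence $\Sigma x \to z$, so $x\extn{1} \simeq z$ by Lemma~\ref{lem:L}.
\end{proof}

\section{The pretriangulated structure} \label{sec:pre}

\begin{theorem} \label{thm:pre}
In Setup~\ref{setup}, the shift $\extn{1}$ and the class $\Delta$ of Definition~\ref{def:triangles} make $\sZ$ a pretriangulated category.
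\end{theorem}

\begin{definition} \label{def:triangles}
A triangle $T \colon x \xto{f} d \xto{g} e \xto{h} \Sigma x$ of $\sD$ is \emph{admissible} if $x \in \sZ$ and $d,e \in \sC$. Applying $L$ to it gives a diagram in $\sZ$,
\[
LT \colon \quad x \xto{Lf} Ld \xto{Lg} Le \xto{Lh} x\extn{1}.
\]
If $x,d \in \sZ$, then $T$ is automatically admissible, and we call $LT$ a \emph{standard triangle}. Let $\Delta$ be the class of diagrams isomorphic to standard triangles.
\end{definition}

\begin{remark} \label{rem:same}
For $d \in \sC$, consider the triangle $a \xto{\alpha} d \xto{\eta_d} Ld \to \Sigma a$. By Setup~\ref{setup}(1), the map $\Hom(a',\alpha)$ is bijective for every $a' \in \extn{\sS}$. Hence $\alpha$ is a minimal right $\extn{\sS}$-approximation. As these are unique up to isomorphism, $\extn{1}$ and $\Delta$ are the shift and the triangles of \cite[Definitions 4.2 and 4.4]{CSP}.
\end{remark}

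The following lemma yields both \TR2 and \TR4.

\begin{lemma} \label{lem:key}
If $T$ is admissible, then $LT \in \Delta$.
\end{lemma}

\begin{proof}
The Octahedral Axiom in $\sD$ for the composition $\eta_d f$ gives a morphism of triangles
\[
\xymatrix{
T \colon & x \ar[r]^-{f} \ar@{=}[d] & d \ar[r]^-{g} \ar[d]^-{\eta_d} & e \ar[r]^-{h} \ar[d]^-{\beta} & \Sigma x \ar@{=}[d] \\
T' \colon & x \ar[r]_-{\eta_d f} & Ld \ar[r] & c \ar[r] & \Sigma x
}
\]
with $\cone\beta \simeq \cone\eta_d$. Both $\eta_d$ and $\beta$ are $\sS$-equivalences between objects of $\sC$. By Lemma~\ref{lem:L}, applying $L$ gives an isomorphism from $LT$ to the standard triangle $LT'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pre}]
\TR1. The class $\Delta$ is closed under isomorphism. Any morphism of $\sZ$ begins a triangle $T$ of $\sD$, and hence begins the standard triangle $LT$. For an identity morphism the third term is $L0 = 0$.

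In the other two axioms we need only consider standard triangles.

\TR2. Let $T \colon x \xto{f} y \xto{g} c \xto{h} \Sigma x$ be a triangle of $\sD$ with $x,y \in \sZ$. Its rotation $(g,h,-\Sigma f)$ is admissible. By Lemma~\ref{lem:key}, the rotation $(Lg, Lh, -f\extn{1})$ of $LT$ lies in $\Delta$. This suffices by Lemma~\ref{lem:shift} and Section~\ref{sec:axioms}.

\TR3. A commutative square between the first morphisms of standard triangles $LT$ and $LT'$ is also one between the first morphisms of $T$ and $T'$. Complete it to a morphism $T \to T'$ in $\sD$ and apply $L$.
\end{proof}

\section{The Octahedral Axiom} \label{sec:oct}

\begin{theorem} \label{thm:oct}
In Setup~\ref{setup}, the pretriangulated category $(\sZ, \extn{1}, \Delta)$ is triangulated.
\end{theorem}

\begin{proof}
Take two triangles in $\Delta$ beginning with $f_1 \colon x \to y_1$ and $f_2 \colon x \to y_2$. By the uniqueness of cones in the pretriangulated category $\sZ$, we may assume that they are $LT_1$ and $LT_2$ for triangles $T_i \colon x \xto{f_i} y_i \xto{g_i} c_i \xto{h_i} \Sigma x$ of $\sD$. Apply \TR4 in $\sD$ to obtain triangles \eqref{eq:oct-triangles} satisfying \eqref{eq:oct-relations}. As $\sZ$ is extension-closed,
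\[
p \in y_1 * c_2 \subseteq \sZ * \sZ * \Sigma\sZ = \sC,
\]
so both triangles \eqref{eq:oct-triangles} are admissible. By Lemma~\ref{lem:key}, their images
\[
y_1 \xto{Lu_1} Lp \xto{Lv_2} Lc_2 \xto{f_1\extn{1} \circ Lh_2} y_1\extn{1}
\quad \text{and} \quad
y_2 \xto{Lu_2} Lp \xto{Lv_1} Lc_1 \xto{f_2\extn{1} \circ Lh_1} y_2\extn{1}
\]
lie in $\Delta$. The additive functor $L$ preserves the relations \eqref{eq:oct-relations}. This is \TR4 for $LT_1$ and $LT_2$.
\end{proof}

\section{Calabi-Yau reduction} \label{sec:reduction}

From now on $\sD$, $\sS$ and $\sZ$ are as in Theorem~\ref{thmA}.

\begin{proof}[Proof of Theorem~\ref{thmA}]
Since $\SSS\Sigma^w\sS = \sS$, Serre duality shows that for all $d \in \sD$ and all integers $i$,
\begin{equation} \label{eq:serre}
\Hom(\Sigma^i \sS, d) = 0 \iff \Hom(d, \Sigma^{i-w}\sS) = 0.
\end{equation}
Therefore $\sZ = \sS^{\perp_w} = {}^{\perp_w}\sS$. In particular, $\sZ$ is extension-closed and satisfies Setup~\ref{setup}(1). The objects of $\sZ * \Sigma\sZ$ satisfy the hypothesis of Lemma~\ref{lem:approx}(1), and those of $\Sigma^{-1}\sZ$ satisfy that of Lemma~\ref{lem:approx}(2). This gives Setup~\ref{setup}(2) and (3). Now apply Theorem~\ref{thm:oct} and Remark~\ref{rem:same}.
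\end{proof}

This completes the proof of the main theorem. For Theorems~\ref{thmB} and~\ref{thmC} we compare the powers of the two shifts.

\begin{lemma} \label{lem:powers}
For $x \in \sZ$ and $0 \leq i \leq w$ there is a morphism $\theta_i \colon \Sigma^i x \to x\extn{i}$, natural in $x$, with cocone in $\extn{\Sigma^j \sS \mid 0 \leq j < i}$. It induces a bijection $\Hom(x\extn{i}, y) \to \Hom(\Sigma^i x, y)$ for every $y \in \sZ$.
\end{lemma}

\begin{proof}
Put $\theta_0 = 1_x$ and $\theta_{i+1} = \eta_{\Sigma(x\extn{i})} \circ \Sigma\theta_i$. The claim about the cocone $k$ of $\theta_i$ follows inductively from the Octahedral Axiom. As $y \in \sS^{\perp_w}$, we have $\Hom(k,y) = 0 = \Hom(\Sigma k, y)$.
\end{proof}

We shall use Wakamatsu's lemma once, in the following form (the dual of \cite[Proposition 2.3]{IY}): if $\sX$ is a covariantly finite subcategory of a Krull-Schmidt triangulated category $\sD$, closed under extensions and summands, then $\sD = {}^{\perp_0}\sX * \sX$.

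\begin{proof}[Proof of Theorem~\ref{thmB}]
By the definition of $\sZ$ and Lemma~\ref{lem:powers}, a collection $\sT = \sS \sqcup \sR$ is $w$-orthogonal in $\sD$ if and only if $\sR$ lies in $\sZ$ and is $w$-orthogonal there. For such a collection put
\[
\sE = \add\extn{\sT, \Sigma\sT, \ldots, \Sigma^{w-1}\sT} \subseteq \sD,
\]
and let $\sF \subseteq \sZ$ be obtained in the same way from $\sR$, using the shift and triangles of $\sZ$. We must show that $\sE = \sD$ if and only if $\sF = \sZ$.

Suppose that $\sE = \sD$. Let $\sK$ consist of the objects $d \in \sD$ with the following property: for every $\varphi \colon d \to z$ with $z \in \sZ$, there is a morphism $g \colon z \to z'$ of $\sZ$ such that $g\varphi = 0$ and the cocone of $g$ in $\sZ$ lies in $\sF$. Clearly $\sK$ is closed under summands. It is also closed under extensions. Indeed, let $d' \to d \to d'' \to \Sigma d'$ be a triangle with $d',d'' \in \sK$, and let $\varphi \colon d \to z$. Choose $g_1$ as above killing the restriction of $\varphi$ to $d'$. Then $g_1\varphi$ factors through a morphism out of $d''$, and we choose $g_2$ killing this morphism. We have $g_2g_1\varphi = 0$, and the cocone of $g_2g_1$ lies in $\sF$ by the Octahedral Axiom in $\sZ$.

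Let $0 \leq i \leq w-1$. Then $\Sigma^i\sS \subseteq \sK$, as we may take $g = 1$. For $r \in \sR$, Lemma~\ref{lem:powers} factors any $\Sigma^i r \to z$ through a morphism $r\extn{i} \to z$. Completing the latter to a triangle in $\sZ$ provides $g$, so $\Sigma^i r \in \sK$. Hence $\sK \supseteq \sE = \sD$. Now take $\varphi = 1_z$ for $z \in \sZ$. Then $g = 0$, so $z$ is a summand of the cocone of $g$ and lies in $\sF$.

Conversely, suppose that $\sF = \sZ$. For $r \in \sR$ and $0 \leq i \leq w-1$, Lemma~\ref{lem:powers} gives $r\extn{i} \in \Sigma^i r * \extn{\Sigma^j\sS \mid 1 \leq j \leq i} \subseteq \sE$. In a standard triangle $x \to y \to Lc \to x\extn{1}$ we have $y \in x * c \subseteq x * \extn{\sS} * Lc$. So $\sE \cap \sZ$ is closed under extensions and summands in $\sZ$, and therefore $\sZ = \sF \subseteq \sE$. For $0 \leq j \leq w$ put
\[
\sU_j = \{ d \in \sD \mid \Hom(\Sigma^i\sS, d) = 0 \text{ for } j \leq i \leq w \}.
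\]
For $j < w$, Lemma~\ref{lem:approx}(1) applied to the $(w-j)$-orthogonal collection $\Sigma^j\sS$ gives $\sU_{j+1} \subseteq \extn{\Sigma^j\sS} * \sU_j$. Starting from $\sU_0 = \sZ$, we obtain $\sU_w \subseteq \sE$. Finally, $\sU_w = {}^{\perp_0}\sS$ by \eqref{eq:serre}, so Wakamatsu's lemma gives $\sD = \sU_w * \add\extn{\sS} \subseteq \sE$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
The autoequivalence $\SSS\Sigma^w$ permutes $\sS$ and commutes with $\Sigma$, so it restricts to an autoequivalence of $\sZ$. For $x,y \in \sZ$, Lemma~\ref{lem:powers} applied to $x\extn{-w}$, followed by Serre duality in $\sD$, gives natural isomorphisms
\[
\Hom(x,y) \simeq \Hom\big(\Sigma^w(x\extn{-w}), y\big) \simeq D\Hom\big(y, \SSS\Sigma^w(x\extn{-w})\big).
\]
Thus $\SSS\Sigma^w \circ \extn{-w}$ is a Serre functor on $\sZ$. If $\SSS \simeq \Sigma^{-w}$, it is isomorphic to $\extn{-w}$.
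\end{proof}

\begin{thebibliography}{99}

\bibitem{CS17} R.~Coelho Sim\~oes, \emph{Mutations of simple-minded systems in Calabi-Yau categories generated by a spherical object}, Forum Math. \textbf{29} (2017), 1065--1081.

\bibitem{CSP} R.~Coelho Sim\~oes and D.~Pauksztello, \emph{Simple-minded systems and reduction for negative Calabi-Yau triangulated categories}, Trans. Amer. Math. Soc. \textbf{373} (2020), 2463--2498; arXiv:1808.02519. Numbering refers to the arXiv version.

\bibitem{Dugas} A.~Dugas, \emph{Torsion pairs and simple-minded systems in triangulated categories}, Appl. Categ. Structures \textbf{23} (2015), 507--526; arXiv:1207.7338.

\bibitem{Happel} D.~Happel, \emph{Triangulated categories in the representation theory of finite dimensional algebras}, London Math. Soc. Lecture Note Ser. \textbf{119}, Cambridge University Press, 1988.

\bibitem{Iitsuka} R.~Iitsuka, \emph{Triangulated structures induced by mutations}, arXiv:2406.19625.

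\bibitem{IY} O.~Iyama and Y.~Yoshino, \emph{Mutation in triangulated categories and rigid Cohen-Macaulay modules}, Invent. Math. \textbf{172} (2008), 117--168.

\bibitem{Jin} H.~Jin, \emph{Reductions of triangulated categories and simple-minded collections}, arXiv:1907.05114.

\bibitem{KL} S.~Koenig and Y.~Liu, \emph{Simple-minded systems in stable module categories}, Q. J. Math. \textbf{63} (2012), 653--674.

\bibitem{Li} Z.-W.~Li, \emph{Priles of one-sided triangulated categories and exact model categories}, arXiv:1409.0200.

\bibitem{Nakaoka} H.~Nakaoka, \emph{A simultaneous generalization of mutation and recollement of cotorsion pairs on a triangulated category}, Appl. Categ. Structures \textbf{26} (2018), 491--544; arXiv:1512.02173.

\bibitem{NP} H.~Nakaoka and Y.~Palu, \emph{Extriangulated categories, Hovey twin cotorsion pairs and model structures}, Cah. Topol. G\'eom. Diff\'er. Cat\'eg. \textbf{60} (2019), 117--193.

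\bibitem{Zhou} P.~Zhou, \emph{A characterization of triangulated structures induced by premutation triples}, arXiv:2610.00135.

\end{thebibliography}

\end{document}
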